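# Hypergraph Co-Optimal Transport: Metric Properties from One Diagonal Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Co-optimal transport compares hypergraphs by matching their nodes and their hyperedges at the same time. A theorem of Chowdhury, Needham, Semrad, Wang and Zhou states that the resulting distance is a complete, geodesic metric on measure hypernetworks up to weak isomorphism. We give a short proof that does not use Prokhorov's theorem, disintegration or projective limits. First, one diagonal argument on finite binary matrices places any sequence of hypernetworks on the unit square with all consecutive distances preserved. Second, we read off the metric properties from those of $L^p$. The completeness claim needs a correction: for $p<\infty$ it fails for bounded hypernetwork functions, and it holds for $p$-integrable or uniformly bounded ones. Finally, we find the optimal Lipschitz constant of the clique expansion.

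## 1 Introduction

A hypergraph records which groups of objects interact, and applications often require comparing two hypergraphs whose node sets are unrelated. Co-optimal transport [10] does this with two soft matchings, one for nodes and one for hyperedges. Chowdhury et al. [4] extended this distance to *measure hypernetworks*. Their main theorem [4, Theorem 1] states that it is a pseudometric whose induced metric is complete and geodesic.

Their proof follows Sturm [12] and has three stages. Optimal couplings are obtained from Prokhorov's theorem and semicontinuity in the weak topology. These couplings are glued by disintegration. The glued measures are then assembled into a projective limit.

We change the order. We truncate nearly optimal couplings to finitely many bits, so that gluing them amounts to running a finite Markov chain, and we take a single limit at the end. That limit does the work of all three stages. Our contributions are as follows.

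- We prove an alignment lemma (Lemma 2) for all $p\in[1,\infty]$ at once. It needs only the Bolzano–Weierstrass theorem, basic measure theory and the density of step functions. The triangle inequality, completeness and geodesics follow in a few lines each (Theorem 1).

- We correct the completeness statement. Hypernetwork functions in [4] are bounded, and with this convention completeness is false for every $p<\infty$. We prove every other assertion of their theorem as stated, identify the completion, and prove completeness under a uniform bound.

- We give a direct proof of the Lipschitz bound in [4] for clique expansions and line graphs, and improve its constant from $2$ to the optimal value $2^{1/p}$ (Proposition 4).

### 1.1 Related Work

**Gromov–Wasserstein distances.** The Gromov–Wasserstein (GW) distance is due to Mémoli [8]. Sturm [12] studied its geodesics and its completion, and Chowdhury and Mémoli [3] extended it to networks. Zhang et al. [13] adapt Sturm's method to partitioned networks, which include hypernetworks. They already work with $p$-integrable functions. Bauer et al. [1] treat kernels with values in a metric space. In [2], for $p<\infty$, the same authors transfer completeness and geodesics along a submetry from an $L^p$ space over the unit square. That paper is the closest in viewpoint to Section 2.2, but it takes optimal couplings and the triangle inequality from [1], whereas here they come out of the same construction. For the Wasserstein triangle inequality alone, Golse [5] avoids gluing by using duality.

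**Graph limits.** Our ingredients have precedents in graphon theory. Janson [6, Section 6] proves the triangle inequality for the cut distance by gluing couplings of finite spaces. In a separate argument he obtains optimal couplings by weak compactness on the Cantor cube. Oh et al. [9, Section 3] lift finite sequences and curves of graphons to $L^2$ with distances preserved, so the statement of Lemma 2 is an analogue of theirs. A diagonal subsequence followed by nested intervals appears in the compactness proof of Lovász and Szegedy [7], and the use of nested intervals goes back to Skorokhod [11]. What we add is the observation that a single such limit, applied to a whole chain of nearly optimal couplings, proves the entire theorem.

## 2 Hypernetworks: Metric Properties

This section recalls the definitions and proves the main theorem. Throughout, $p\in[1,\infty]$ is fixed and all maps are Borel.

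### 2.1 Background: Measure Hypernetworks

We write $\mathcal C(\mu,\mu')$ for the set of *couplings* of $\mu$ and $\mu'$, that is, probability measures on the product space with these marginals.

**Definition 1** ([4, 13]). A *measure hypernetwork* is a tuple $H=(X,\mu,Y,\nu,\omega)$ in which $\mu$ and $\nu$ are fully supported Borel probability measures on Polish spaces $X$ and $Y$, and $\omega:X\times Y\to[0,\infty)$. We consider three classes:

- $\mathcal H$, where $\omega$ is bounded (the class used in [4]);
- $\mathcal H_R$, where $\omega\le R$ for a fixed $R\geq 0$;
- $\mathcal H^p$, where $\omega\in L^p(\mu\otimes\nu)$, with the convention $\mathcal H^\infty=\mathcal H$.

**Definition 2** ([4, 10]). Let $H,H'\in\mathcal H^p$. The *$p$-distortion* of $\pi\in\mathcal C(\mu,\mu')$ and $\xi\in\mathcal C(\nu,\nu')$, and the *hypernetwork $p$-distance*, are

$$
\operatorname{dis}_p(\pi,\xi)=\|\omega(x,y)-\omega'(x',y')\|_{L^p(\pi\otimes\xi)},
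\qquad
d(H,H')=\inf_{\pi,\xi}\operatorname{dis}_p(\pi,\xi).
$$

We call $H$ and $H'$ *weakly isomorphic* if $d(H,H')=0$.

Let $I=[0,1)$, a Polish space, with Lebesgue measure $\lambda$. Write $\|\cdot\|_p$ for the norm of $L^p(I^2)$.

**Definition 3.** A *parametrization* of $H$ is a function $W(u,v)=\omega(\phi(u),\psi(v))$ on $I^2$, where $\phi:I\to X$ and $\psi:I\to Y$ have laws $\mu$ and $\nu$.

If $W$ and $W'$ parametrize $H$ and $H'$, then the laws of $(\phi,\phi')$ and $(\psi,\psi')$ are couplings whose distortion is $\|W-W'\|_p$. Hence

$$
d(H,H')\le\|W-W'\|_p. \tag{1}
$$

Any $W:I^2\to[0,\infty)$ parametrizes the hypernetwork $H_W=(I,\lambda,I,\lambda,W)$. If it also parametrizes $H$, then $d(H,H_W)=0$ by (1).

### 2.2 Properties of the Distance

**Theorem 1.** *The distance $d$ is a pseudometric on $\mathcal H^p$, and hence on $\mathcal H$. Modulo weak isomorphism:*

1. *$\mathcal H^p$ and every $\mathcal H_R$ are complete and geodesic;*
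2. *$\mathcal H$ is geodesic and has completion $\mathcal H^p$. It is complete if and only if $p=\infty$.*

The theorem rests on the following lemma, which is proved in Section 2.3.

**Lemma 2** (Alignment). *Every sequence $H_1,H_2,\ldots$ in $\mathcal H^p$ has parametrizations $W_1,W_2,\ldots$ such that*

$$
\|W_n-W_{n+1}\|_p=d(H_n,H_{n+1})\qquad\text{for all }n.
$$

The lemma also applies to finite sequences, by repeating the last term.

*Proof of Theorem 1.*

**Pseudometric.** Clearly $d$ is finite and symmetric, and the diagonal couplings give $d(H,H)=0$. Align $H_1,H_2,H_3$. By (1),

$$
d(H_1,H_3)\le\|W_1-W_2\|_p+\|W_2-W_3\|_p=d(H_1,H_2)+d(H_2,H_3).
$$

**Complete.** It suffices to find a limit for a sequence with $\sum_n d(H_n,H_{n+1})<\infty$, since every Cauchy sequence has such a subsequence. Align it. Then $(W_n)$ is Cauchy in $L^p(I^2)$ and has a limit $W\ge0$. We may take $W$ bounded if $p=\infty$, and $W\le R$ if every $H_n$ lies in $\mathcal H_R$. By (1), $d(H_n,H_W)\le\|W_n-W\|_p\to0$.

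**Geodesic.** Align $H_1,H_2$, put $D=d(H_1,H_2)$, and let $\gamma(t)=H_{(1-t)W_1+tW_2}$ for $t\in[0,1]$. This path stays in any of the three classes that contains $H_1$ and $H_2$, and its endpoints are weakly isomorphic to them. For $s\le t$, (1) gives $d(\gamma(s),\gamma(t))\le(t-s)D$. Equality holds because

$$
D\le sD+d(\gamma(s),\gamma(t))+(1-t)D.
$$

**Bounded functions.** For $p=\infty$ we have $\mathcal H=\mathcal H^p$, so let $p<\infty$. The truncations $\min(\omega,n)$ converge to $\omega$ in $L^p$, so the diagonal couplings show that $\mathcal H$ is dense in $\mathcal H^p$.

Now define $H\in\mathcal H^p$ by taking $X=\{1,2,\ldots\}$, $\mu(j)=2^{-j}$, $Y=\{*\}$ and $\omega(j,*)=j$. If $H'\in\mathcal H_R$, then $|\omega-\omega'|\ge(\omega-R)_+$ pointwise, so

$$
d(H,H')\ge\|(\omega-R)_+\|_{L^p(\mu\otimes\nu)}>0.
$$

Thus the truncations of $H$ form a Cauchy sequence in $\mathcal H$ with no limit in $\mathcal H$. ∎

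**Remark 1.** The completeness argument in [4, Appendix A.1] treats an $L^p$ limit of bounded functions as essentially bounded. This is the step that fails for $p<\infty$.

### 2.3 Aligning a Sequence of Hypernetworks

Let $K=\{0,1\}^{\mathbb N}$. For a finite binary word $a$, let $[a]\subset K$ be the set of sequences that begin with $a$. We use a standard coding fact, whose short proof is in the Appendix.

**Lemma 3.** *For every nonempty Polish space $X$ there are Borel maps $c:X\to K$ and $r:K\to X$ with $r\circ c=\mathrm{id}_X$.*

*Proof of Lemma 2.* We may assume that every $X_n$ and $Y_n$ equals $K$; full support is not used in this proof. Indeed, push each measure forward by its map $c$, and pull each $\omega_n$ back by the maps $r$. Couplings pass forward along $c$ and back along $r$ with the same distortion, so distances are unchanged. Composing with $r$ shows that a parametrization of a new hypernetwork also parametrizes the old one.

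Put $d_n=d(H_n,H_{n+1})$. For all $n,k\ge1$, choose couplings $\pi_n^k\in\mathcal C(\mu_n,\mu_{n+1})$ and $\xi_n^k\in\mathcal C(\nu_n,\nu_{n+1})$ with $p$-distortion at most $d_n+1/k$.

**Finite chains.** Build a random $k\times k$ binary matrix $M^k$ one row at a time. Its first row is the word $a$ with probability $\mu_1([a])$. If row $n$ is $a$, then row $n+1$ is $a'$ with probability

$$
\pi_n^k([a]\times[a'])\,/\,\mu_n([a]).
$$

By induction, row $n$ equals $a$ with probability $\mu_n([a])$, so a zero denominator almost surely does not occur. Rows $n$ and $n+1$ equal $(a,a')$ with probability $\pi_n^k([a]\times[a'])$.

**The limit.** There are countably many finite square binary matrices $A$. Pass to a diagonal subsequence of $k$ along which

$$
P(A)=\lim_k\ \Pr\big(A\text{ is the upper left corner of }M^k\big)
$$

exists for every $A$. The empty matrix has $P=1$, and $P(A)$ is the sum of $P(B)$ over the finitely many matrices $B$ that extend $A$ by one row and one column. Starting from $I_\emptyset=I$, we can therefore recursively split each $I_A$ into half-open, possibly empty, intervals $I_B$ of lengths $P(B)$.

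Each $u\in I$ lies in exactly one interval at every level, and so determines an infinite binary matrix. Let $\phi_n(u)\in K$ be its $n$th row, and let $\pi_n$ be the law of $(\phi_n,\phi_{n+1})$. For words $a,a'$, the event $\{\phi_n\in[a],\ \phi_{n+1}\in[a']\}$ is a finite union of intervals $I_A$ of one level. Adding their lengths gives

$$
\pi_n([a]\times[a'])=\lim_k\pi_n^k([a]\times[a']). \tag{2}
$$

The sets $[a]$ determine a measure on $K$, so taking $a'$ to be the empty word shows that $\phi_n$ has law $\mu_n$.

Repeat the construction with the $\xi_n^k$ along a further subsequence. This gives maps $\psi_n$ with laws $\nu_n$, whose consecutive joint laws $\xi_n$ satisfy the analogue of (2). Set

$$
W_n(u,v)=\omega_n(\phi_n(u),\psi_n(v)).
$$

**Distortion.** Fix $n$, a finite $q\in[1,p]$, and $\varepsilon>0$. Choose step functions $f$ and $f'$ on $K\times K$, depending on finitely many bits, within $\varepsilon$ of $\omega_n$ and $\omega_{n+1}$ in their respective $L^q$ spaces. For *any* couplings $(\pi,\xi)$, the marginal conditions show that replacing $\omega_n,\omega_{n+1}$ by $f,f'$ changes the $q$-distortion by at most $2\varepsilon$.

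Moreover, $\|f-f'\|^q_{L^q(\pi\otimes\xi)}$ is a polynomial in finitely many of the numbers $\pi([a]\times[a'])$ and $\xi([b]\times[b'])$. By (2) and the inequality $\operatorname{dis}_q\le\operatorname{dis}_p$,

$$
\|W_n-W_{n+1}\|_q=\operatorname{dis}_q(\pi_n,\xi_n)
\le 2\varepsilon+\lim_k\|f-f'\|_{L^q(\pi_n^k\otimes\xi_n^k)}
\le 4\varepsilon+d_n .
$$

Let $\varepsilon\to0$. Then take $q=p$ if $p<\infty$, and let $q\to\infty$ otherwise. This gives $\|W_n-W_{n+1}\|_p\le d_n$, and (1) is the reverse inequality. ∎

**Remark 2.** The proof also shows that optimal couplings exist, since $(\pi_n,\xi_n)$ attains $d_n$. The path $\gamma$ in Theorem 1 is a parametrized form of the geodesic that [4] associates with an optimal pair.

## 3 Graphification

This section is independent of Theorem 1. A *measure network* $(X,\mu,\omega)$ carries a bounded nonnegative function $\omega$ on $X\times X$. The GW distance $d_{\mathcal N}$ between measure networks is given by Definition 2 with the restriction $\xi=\pi$. For $H\in\mathcal H$, the *$q$-clique expansion* of [4, Section 3.6] is $\mathsf Q_q(H)=(X,\mu,\omega_{\mathsf Q})$, where

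$$
\omega_{\mathsf Q}(x_1,x_2)=\Big\|\min_{j=1,2}\omega(x_j,\cdot)\Big\|_{L^q(\nu)}.
$$

The *$q$-line graph* $\mathsf L_q(H)$ is defined by exchanging the roles of $X$ and $Y$.

**Proposition 4.** *For $1\le q\le p\le\infty$, the maps $\mathsf Q_q$ and $\mathsf L_q$ are $2^{1/p}$-Lipschitz from $(\mathcal H,d)$ to the measure networks with $d_{\mathcal N}$. The constant is optimal.*

*Proof.* By symmetry it suffices to treat $\mathsf Q_q$. Fix couplings $(\pi,\xi)$ and put $e_j=|\omega(x_j,y)-\omega'(x_j',y')|$ for $j=1,2$. Both $\omega_{\mathsf Q}$ and $\omega'_{\mathsf Q}$ can be computed as norms in $L^q(\xi)$, and the two minima differ by at most $\max(e_1,e_2)$. Since $q\le p$,

$$
|\omega_{\mathsf Q}(x_1,x_2)-\omega'_{\mathsf Q}(x_1',x_2')|\le\|\max(e_1,e_2)\|_{L^p(\xi)}.
$$

Take the $L^p(\pi\otimes\pi)$ norm of both sides. The right side becomes at most $2^{1/p}\operatorname{dis}_p(\pi,\xi)$. For finite $p$ this follows from $\max(e_1,e_2)^p\le e_1^p+e_2^p$, and for $p=\infty$ it is immediate.

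For optimality, let $X,Y,Y'$ be single points and let $\omega=1$. Take $X'=\{0,1\}$, $\mu'(0)=\varepsilon\in(0,1)$ and $\omega'(x',*)=x'$. All couplings are unique. The two distances are $d=\varepsilon^{1/p}$ and $d_{\mathcal N}=(2\varepsilon-\varepsilon^2)^{1/p}$, and their ratio tends to $2^{1/p}$ as $\varepsilon\to0$. ∎

## 4 Conclusion

The basic metric properties of hypernetwork space follow from those of $L^p$ once a sequence is aligned, and alignment takes one diagonal argument. The proof never requires the two couplings to vary separately. Taking $\xi_n^k=\pi_n^k$ and $\psi_n=\phi_n$ therefore gives the same results for the GW distance on measure networks. A natural next question is whether the method extends to unbalanced variants of co-optimal transport, where the marginals are no longer fixed.

## References

[1] M. Bauer, F. Mémoli, T. Needham, M. Nishino. The Z-Gromov-Wasserstein distance. *J. Mach. Learn. Res.* 26 (2025). arXiv:2408.08233.

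[2] M. Bauer, F. Mémoli, T. Needham, M. Nishino. Metric geometry of Lebesgue, Wasserstein, and Gromov-Wasserstein spaces: submetries, curvature, and geodesics. arXiv:2608.11680 (2026).

[3] S. Chowdhury, F. Mémoli. The Gromov–Wasserstein distance between networks and stable network invariants. *Inf. Inference* 8 (2019).

[4] S. Chowdhury, T. Needham, E. Semrad, B. Wang, Y. Zhou. Hypergraph co-optimal transport: metric and categorical properties. *J. Appl. Comput. Topol.*, doi:10.1007/s41468-023-00142-9. Statements and numbering refer to arXiv:2112.03904.

[5] F. Golse. A duality-based proof of the triangle inequality for the Wasserstein distances. arXiv:2308.03133 (2023).

[6] S. Janson. Graphons, cut norm and distance, couplings and rearrangements. arXiv:1009.2376 (2010).

[7] L. Lovász, B. Szegedy. Szemerédi's lemma for the analyst. *Geom. Funct. Anal.* 17 (2007).

[8] F. Mémoli. Gromov–Wasserstein distances and the metric approach to object matching. *Found. Comput. Math.* 11 (2011).

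[9] S. Oh, S. Pal, R. Somani, R. Tripathi. Gradient flows on graphons: existence, convergence, continuity equations. arXiv:2111.09459 (2021).

[10] I. Redko, T. Vayer, R. Flamary, N. Courty. CO-Optimal Transport. *Adv. Neural Inf. Process. Syst.* 33 (2020).

[11] A. V. Skorokhod. Limit theorems for stochastic processes. *Theory Probab. Appl.* 1 (1956).

[12] K.-T. Sturm. The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces. arXiv:1208.0434 (2012).

[13] S. Y. Zhang, F. Lan, Y. Zhou, A. Barbensi, M. P. H. Stumpf, B. Wang, T. Needham. Geometry of the space of partitioned networks: a unified theoretical and computational framework. arXiv:2409.06302 (2024).

## A Appendix

### A.1 Proof of the Coding Lemma from Section 2.3

*Proof of Lemma 3.* Fix a compatible complete metric $\rho$ on $X$ and a dense sequence $(x_i)$. Index the coordinates of $K$ by pairs $(i,m)$ of positive integers, and set $c(x)_{i,m}=1$ exactly when $\rho(x,x_i)<1/m$.

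For $z\in K$, let $r_m(z)=x_i$ for the least $i$ with $z_{i,m}=1$, and let $r_m(z)=x_1$ if there is no such $i$. The maps $c$ and $r_m$ are Borel, and so is the set of $z$ for which $(r_m(z))_m$ is Cauchy. Define $r=\lim_m r_m$ on this set and $r=x_1$ elsewhere. Then $r$ is Borel, and $\rho(r_m(c(x)),x)<1/m$ gives $r(c(x))=x$. ∎
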